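\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\scrW}{\mathscr{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\bar\rho}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Optimal concentration for bridges]{Optimal concentration of measure for bridges with non-convex reciprocal characteristics}
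\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bridges of a gradient diffusion in $\R^d$ are compared with a real-valued bridge from $0$ to $0$, built from a modulus of convexity of the reciprocal potential. The modulus may be negative. Every functional of the path which is Lipschitz for a weighted $L^1$ distance is shown to be sub-Gaussian, and the constant is the variance of the corresponding linear functional of the real-valued bridge. This constant depends neither on the dimension nor on the endpoints. It is optimal whenever the modulus is a convex function of the distance, which includes double wells and Lipschitz perturbations of convex potentials. Conforti's concentration inequality is the case of a single time and a linear modulus. The proof rests on a nonlinear form of the Ding--Song--Sun inequality.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

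A diffusion bridge is held at both ends and fluctuates in between. When the potential which governs it is convex, it fluctuates around one path. When the potential has several wells, the bridge can also choose between distant paths and switch from one to another as time passes. We ask how large the fluctuations can be if we only know how convex the potential is at each distance.

In the convex case the answer is a theorem of Conforti \cite[Th.~2.1]{C18}: the marginals concentrate at least as well as those of an Ornstein--Uhlenbeck bridge. Conforti and von Renesse \cite{CvR} then proved a logarithmic Sobolev inequality on path space under the same hypothesis. Without convexity, the closest work we know is that of Chaintron, Conforti and Eichinger \cite{CCE}, which develops the method of \cite{C24}. They propagate weak log-concavity along Feynman--Kac semigroups, and obtain estimates on fundamental solutions and logarithmic Sobolev inequalities for time marginals. Such inequalities imply Gaussian concentration, but for a non-Gaussian model they cannot give the best constant (Remark \ref{rem:lsi}).

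Our main result, Theorem \ref{thm:main}, is again a comparison theorem. The Ornstein--Uhlenbeck bridge is replaced by a real-valued bridge in an even potential of arbitrary shape. The theorem improves on \cite[Th.~2.1]{C18} in two ways: convexity is not assumed, and the observable may depend on the whole path. The constant remains optimal for a large class of non-convex potentials (Proposition \ref{prop:sharp}). The estimates are uniform in the length of the bridge if the potential is uniformly convex at large distances (Corollary \ref{cor:long}).

The theorem is deduced from an inequality for finite spin systems, Theorem \ref{thm:spin}. Ding, Song and Sun \cite{DSS} proved that the magnetization of an Ising ferromagnet responds most strongly to a change of field when the background field vanishes. Their inequality was recently extended to the Ellis--Monroe--Newman class of potentials \cite{EMN} by Abdelghani, Bauerschmidt, Bodineau and Dagallier \cite{ABBD} and by Ho \cite{Ho}. In these results the spins are scalar, and both the perturbation and the observable are linear. To obtain concentration of measure we need both of them to be arbitrary Lipschitz functions, and this is the main difficulty of the paper.

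\subsection*{Reciprocal characteristics and moduli of convexity}
The bridges of a diffusion with drift $-\nabla U$ depend on $U$ only through Krener's reciprocal characteristic $\nabla\scrU$, see \cite{Kre} and \eqref{eq:U} below. As in \cite{C18}, our hypothesis concerns this field alone. It is a lower bound on the increment of $\nabla\scrU$ between two points in terms of their distance. Andrews and Clutterbuck \cite{AC} used this condition, and the one-dimensional model attached to it, to prove the fundamental gap conjecture. The same condition underlies the estimates by reflection coupling in \cite{Eb,C24,CCE}.

\subsubsection*{Organization of the paper}
Section 2 contains the results on bridges and Section 3 the result on finite systems. The proofs are in Section 4. Three auxiliary lemmas are proved in the Appendix.

\subsubsection*{General notation}
The time interval is $[0,T]$. The canonical process is called $X$ on $C([0,T],\R^d)$ and $Z$ on $C([0,T],\R)$. The law of the Brownian bridge from $x$ to $y$ is $\bbW^{xy}$. The Euclidean norm is $|\cdot|$, and inequalities between vectors are meant coordinatewise. The symbol $\propto$ means equality up to normalization. For a probability measure $\mu$ and a function $F$, we write $\mu_F$ for the probability measure proportional to $e^F\mu$.

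\section{Bridges of gradient diffusions: concentration of measure on path space}

\subsubsection*{Preliminaries}
The reciprocal potential of the diffusion $dX_t=-\nabla U(t,X_t)dt+dB_t$ is
\begin{equation}\label{eq:U}
\scrU=\tfrac12|\nabla U|^2-\partial_tU-\tfrac12\Delta U ,
\end{equation}
and the bridges of this diffusion are given by (see \cite{C18,CvR})
\begin{equation}\label{eq:bridge}
\bbP^{xy}\propto\exp\Big(-\int_0^T\scrU(t,X_t)\,dt\Big)\,\bbW^{xy}.
\end{equation}
We take \eqref{eq:bridge} as the definition of $\bbP^{xy}$, and we only ask that $\scrU$ and $\nabla\scrU$ be continuous on $[0,T]\times\R^d$.

\begin{mydef}\label{def:mod}
Let $w:[0,T]\times[0,\infty)\to\R$ be continuous, with $w(t,r)\ge-Ar-B$ for some constants $0\le A<\pi^2/T^2$ and $B\geq0$. We call $w$ a \emph{modulus of convexity} for $\scrU$ if, for all $t$ and all $z\ne z'$,
\begin{equation}\label{eq:mod}
\big(\nabla\scrU(t,z')-\nabla\scrU(t,z)\big)\cdot\frac{z'-z}{|z'-z|}\ \ge\ 2\,w\Big(t,\frac{|z'-z|}{2}\Big).
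\end{equation}
The \emph{reference bridge} of $w$ is the following law on real-valued paths:
\[
\bbQ\propto\exp\Big(-\int_0^T\scrW(t,Z_t)\,dt\Big)\,\bbW^{00},\qquad
\scrW(t,z)=\int_0^{|z|}w(t,r)\,dr .
\]
\end{mydef}

Both $\scrU$ and $\scrW$ are then bounded below by $-\frac A2|z|^2-c(1+|z|)$, so that $\bbP^{xy}$ and $\bbQ$ are well defined. The bound on $A$ is needed for this: when $w(t,r)=-\pi^2r/T^2$ the reference bridge does not exist.

\subsubsection*{Measuring the fluctuations}
Let $m$ be a finite positive measure on $[0,T]$. A functional $F$ on $C([0,T],\R^d)$ is \emph{$m$-Lipschitz} if
\[
|F(\omega)-F(\omega')|\le\int|\omega_t-\omega'_t|\,m(dt)\qquad\text{for all }\omega,\omega'.
\]
For $m=\delta_t$ these are the $1$-Lipschitz functions of $X_t$. We set
\[
m(Z)=\int Z_t\,m(dt),\qquad \sigma^2(m)=\bbE_{\bbQ}\big[m(Z)^2\big].
\]
Since $\bbQ$ is symmetric, $\sigma^2(m)$ is the variance of $m(Z)$.

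\begin{theorem}\label{thm:main}
Let $w$ be a modulus of convexity for $\scrU$, let $x,y\in\R^d$, and let $F$ be $m$-Lipschitz.
\begin{enumerate}[(i)]
\item For all $\lambda\in\R$,
\begin{equation}\label{eq:main}
\log\bbE_{\bbP^{xy}}\Big[e^{\lambda(F-\bbE_{\bbP^{xy}}F)}\Big]\le
\min\Big\{\frac{\lambda^2\sigma^2(m)}{2},\ 4\log\bbE_{\bbQ}\big[e^{\lambda m(Z)/2}\big]\Big\}.
\end{equation}
Hence $\bbP^{xy}(F\ge\bbE_{\bbP^{xy}}F+R)\le\exp(-R^2/2\sigma^2(m))$ for all $R>0$. In particular, for $0<t<T$ and every $1$-Lipschitz $f:\R^d\to\R$,
\begin{equation}\label{eq:marg}
\bbP^{xy}\Big(f(X_t)\ge\bbE_{\bbP^{xy}}f(X_t)+R\Big)\le\exp\Big(-\frac{R^2}{2\,\bbE_{\bbQ}[Z_t^2]}\Big).
\end{equation}
\item If $G$ is $m'$-Lipschitz, then
$\ \bbE_{\bbP^{xy}_F}G-\bbE_{\bbP^{xy}}G\le\bbE_{\bbQ}[m(Z)\,m'(Z)]$.
\end{enumerate}
\end{theorem}

Note that \eqref{eq:mod} forces $w(t,0)\le0$.

\begin{proposition}[Sharpness]\label{prop:sharp}
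Let $w$ be as in Definition \ref{def:mod}, with $w(t,\cdot)$ convex and $w(t,0)\le0$ for all $t$. Then, for every $d\geq1$ and every $m$, the supremum of $\Var_{\bbP^{00}}(F)$ over all $\scrU$ with modulus $w$ and all $m$-Lipschitz $F$ equals $\sigma^2(m)$. Therefore $\sigma^2(m)$ cannot be replaced by a smaller constant in \eqref{eq:main}.
\end{proposition}

\begin{corollary}[Long bridges]\label{cor:long}
Assume that $w$ does not depend on $t$ and that $\liminf_{r\to\infty}w(r)/r>0$. Let $\varphi$ be the normalized ground state of $-\frac12\frac{d^2}{dz^2}+\scrW$ on $L^2(\R)$, let $\lambda_*$ be the spectral gap, and let $\sigma_*^2=\int z^2\varphi^2dz$. Then, for every $T$,
\[
\bbE_{\bbQ}[Z_sZ_t]\le\sigma_*^2\,e^{-\lambda_*|t-s|}.
\]
Thus \eqref{eq:marg} holds with $\sigma_*^2$ in place of $\bbE_\bbQ[Z_t^2]$, and every $F$ which is Lipschitz for $m=dt/T$ satisfies
\[
\bbP^{xy}\big(F\ge\bbE_{\bbP^{xy}}F+R\big)\le\exp\Big(-\frac{\lambda_*TR^2}{4\sigma_*^2}\Big).
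\]
If $w(r)=\alpha^2r-b$ with $\alpha>0$ and $b\geq0$, then $|\sigma_*-b/\alpha^2|\le\alpha^{-1/2}$.
\end{corollary}

\begin{remark}
If $\Hess\scrU\ge\alpha^2\,\mathbf{id}$ we may take $w=\alpha^2r$. Then $\bbQ$ is the Ornstein--Uhlenbeck bridge and
\[
\bbE_\bbQ[Z_t^2]=\frac{\sinh(\alpha t)\sinh(\alpha(T-t))}{\alpha\sinh(\alpha T)} .
\]
For $T=1$ this is the number $1/\gamma_\alpha(t)$ of \cite{C18}, and \eqref{eq:marg} is \cite[Th.~2.1]{C18}. We normalize the hypothesis as in \cite{CvR}, so that the drift $-\alpha z$ gives equality in it. If $\Hess\scrU\ge-\alpha^2\,\mathbf{id}$ with $\alpha T<\pi$, the same formula holds with $\sin$ in place of $\sinh$.
\end{remark}

\begin{remark}
Proposition \ref{prop:sharp} asks for convexity of $w$, not of $\scrW$. It covers $w=\alpha^2r-b$, which is a modulus for the sum of a potential with Hessian at least $\alpha^2\,\mathbf{id}$ and a $b$-Lipschitz one. It also covers $w=g(r^3-r)$ with $g>0$, which is a modulus for the sum of $\frac g4(|z|^2-1)^2$ and any convex function. When $w(t,\cdot)$ is not convex, Theorem \ref{thm:main} still holds, but we do not claim that it is optimal.
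\end{remark}

\begin{remark}\label{rem:lsi}
The sub-Gaussian constant which Herbst's argument extracts from a logarithmic Sobolev inequality is at least the Poincar\'e constant. On the line, the Poincar\'e constant is strictly larger than the variance unless the law is Gaussian. For a double well it grows exponentially with the height of the barrier, whereas the last assertion of Corollary \ref{cor:long} shows that $\sigma_*$ is essentially half the distance between the wells.
\end{remark}

\section{Finite spin systems: a nonlinear Ding--Song--Sun inequality}

\subsubsection*{Preliminaries}
A \emph{reference energy} on $\R^n$ is a function
\[
S(z)=\sum_kW_k(z_k)-\sum_{k<l}J_{kl}z_kz_l ,
\]
where $J_{kl}=J_{lk}\ge0$, each $W_k$ is even and $C^2$ with bounded second derivative, and $S(z)\ge c|z|^2-c'$ for some $c,c'>0$. For $h\in\R^n$ we let $\langle\cdot\rangle_h$ be the expectation for the density proportional to $e^{-S(z)+h\cdot z}$, and we set
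\[
a_k(h)=\langle z_k\rangle_h .
\]
Let $\Omega=\Omega_1\times\dots\times\Omega_n$ be a product of closed balls of $\R^d$ with positive radii. We say that $V\in C^1(\Omega)$ \emph{dominates} $S$ if
\begin{equation}\label{eq:dom}
e\cdot\big(\nabla_kV(y)-\nabla_kV(x)\big)\ge2\,\partial_kS\Big(\frac{|y_1-x_1|}2,\dots,\frac{|y_n-x_n|}2\Big)
\end{equation}
for all $x,y\in\Omega$, all $k$, and all unit vectors $e\in\R^d$ such that $y_k-x_k=|y_k-x_k|e$. For $m\in[0,\infty)^n$, a function $F$ on $\Omega$ is $m$-Lipschitz if $|F(y)-F(x)|\le\sum_km_k|y_k-x_k|$.

\begin{theorem}\label{thm:spin}
Let $V$ dominate $S$ and let $\mu\propto e^{-V}\mathbf 1_\Omega\,dx$. If $F$ is $m$-Lipschitz and $G$ is $m'$-Lipschitz, then for every integer $N\ge1$
\begin{equation}\label{eq:spin}
\bbE_{\mu_F}G-\bbE_\mu G\le2N\sum_km'_k\,a_k\Big(\frac m{2N}\Big).
\end{equation}
\end{theorem}

For $d=1$, $N=1$, linear $F$ and $G$, and $V$ equal to $S$ plus a linear function, this is the inequality of \cite{DSS,ABBD,Ho}. In that case \eqref{eq:dom} holds when each $W_k'$ is convex on $[0,\infty)$.

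The proof has three parts. The localization method of Lov\'asz and Simonovits \cite{LS,KLS}, applied to one spin at a time, reduces the problem to $d=1$. We then cut $\Omega$ along an optimal transport from $\mu$ to $\mu_F$, in the spirit of the decompositions of \cite{BD,Kl}. On each piece the two measures are stochastically ordered, so the transport cost is a difference of means. The pieces are order-convex, but in general they are neither convex nor sublattices, and the FKG inequality is not available on them. The third part is therefore a maximum principle over the set of all ordered pairs of measures. The double induction that it uses comes from \cite{DSS}, and the combination of this induction with a heat flow comes from \cite{ABBD,Ho}. The perturbation of a pair is one step of Eldan's stochastic localization \cite{El}, with opposite noises for the two measures as in the reflection coupling of \cite{ES}. What we add is that the order can be preserved: whenever it is about to fail, the pair splits into two smaller ordered pairs.

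\section{Proof of the main results}

\subsection*{Proof of Theorem \ref{thm:main}}
We use Theorem \ref{thm:spin}, which is proved independently below. Apply \eqref{eq:spin} to the functions $\lambda F$ and $F$, with $\lambda\ge0$. The left-hand side is the derivative in $\lambda$ of $\log\bbE_\mu e^{\lambda(F-\bbE_\mu F)}$. Integrating, and doing the same for $-F$, we get
\[
\log\bbE_\mu e^{\lambda(F-\bbE_\mu F)}\le4N^2\log\big\langle e^{\lambda m\cdot z/2N}\big\rangle_0\qquad(\lambda\in\R).
\]
The choices $N=1$ and $N\to\infty$ here, and $N\to\infty$ in \eqref{eq:spin}, give
\begin{equation}\label{eq:disc}
\begin{aligned}
\log\bbE_\mu e^{\lambda(F-\bbE_\mu F)}&\le\min\Big\{\tfrac12\lambda^2\langle(m\cdot z)^2\rangle_0,\ 4\log\langle e^{\lambda m\cdot z/2}\rangle_0\Big\},\\
\bbE_{\mu_F}G-\bbE_\mu G&\le\langle(m\cdot z)(m'\cdot z)\rangle_0 .
\end{aligned}
\end{equation}

\subsubsection*{Discretization of time}
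Let $\delta=T/(n+1)$ and $t_k=k\delta$. With $\xi_0=x$, $\xi_{n+1}=y$ and $z_0=z_{n+1}=0$, put
\[
V(\xi)=\delta\sum_{k=1}^n\scrU(t_k,\xi_k)+\sum_{k=0}^n\frac{|\xi_{k+1}-\xi_k|^2}{2\delta},\qquad
S(z)=\delta\sum_{k=1}^n\scrW(t_k,z_k)+\sum_{k=0}^n\frac{(z_{k+1}-z_k)^2}{2\delta}.
\]
The discrete Dirichlet Laplacian has eigenvalues $\theta_j=4\delta^{-2}\sin^2(j\pi\delta/2T)$, $1\le j\le n$. They satisfy $\theta_j\ge\max(\theta_1,4j^2/T^2)$, and $\theta_1\to\pi^2/T^2$. We take $n$ so large that $\theta_1>A$.

Suppose first that each $w(t_k,\cdot)$ extends to a smooth odd function with bounded derivative. Then $S$ is a reference energy. Given $\xi,\xi'$, let $\rho_l=|\xi'_l-\xi_l|/2$. By \eqref{eq:mod}, the left-hand side of \eqref{eq:dom} is at least
\[
2\delta\,w(t_k,\rho_k)+\frac2\delta(2\rho_k-\rho_{k-1}-\rho_{k+1})=2\,\partial_kS(\rho).
\]
So $V$ dominates $S$, and \eqref{eq:disc} holds on every product of balls.

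For general $w$, mollify $\scrU$ in space, which preserves \eqref{eq:mod}, and fix a ball. For $\ell$ large the Hessian is at least $-\ell\,\mathbf{id}$ on the ball, so \eqref{eq:mod} holds there with $\max(w,-\ell r)$ in place of $w$. Choose smooth odd functions $w_{k,\ell}$ with bounded derivative such that
\[
-Ar-B-1\le w_{k,\ell}(r)\le\max\big(w(t_k,r),-\ell r\big)\quad(r\ge0),\qquad
\lim_{\ell\to\infty}w_{k,\ell}(r)=w(t_k,r)\quad(r>0).
\]
For instance, let $w_{k,\ell}$ equal $-\ell r$ near $0$ and $-Ar-B-1$ near infinity, and approximate the upper bound from below in between. The previous case applies to the $w_{k,\ell}$. We let $\ell\to\infty$, then remove the mollification, and finally let the radius of the ball tend to infinity. Since $\theta_1>A$, dominated convergence shows that \eqref{eq:disc} holds for $S$ and for $\mu\propto e^{-V}$ on $(\R^d)^n$.

\subsubsection*{Passage to the limit}
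Evaluate $F$ on the polygonal path through $\xi_0,\dots,\xi_{n+1}$. The resulting function of $\xi$ is Lipschitz with weights $m_k=\int\chi_k\,dm$, where $\chi_k$ is the hat function at $t_k$. Moreover $\sum_km_kZ_{t_k}$ is the $m$-integral of the polygonal interpolation of $Z$. We treat $G$ in the same way.

The measure $\mu$ is the law of $(X_{t_k})_k$ under $\bbW^{xy}$ weighted by $\exp(-\delta\sum_k\scrU(t_k,X_{t_k}))$, and similarly for $\langle\cdot\rangle_0$. As $n\to\infty$, the weights and the functionals converge pointwise to their continuous counterparts, and the functionals are bounded by $c(1+\|X\|_\infty)$. For $A<A'<\pi^2/T^2$,
\[
\bbE_{\bbW^{00}}\exp\Big(\frac{A'\delta}2\sum_k|X_{t_k}|^2\Big)=\prod_{j=1}^n\Big(1-\frac{A'}{\theta_j}\Big)^{-d/2}
\]
stays bounded for large $n$. Since $\|X\|_\infty$ has Gaussian tails, H\"older's inequality shows that the weights multiplied by $e^{c\|X\|_\infty}$ are bounded in some $L^{1+\epsilon}$, for every $c$. We can therefore pass to the limit in \eqref{eq:disc}, which gives \eqref{eq:main} and (ii). The tail bounds follow from Markov's inequality.\qed

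\subsection*{Proof of Proposition \ref{prop:sharp}}
Expanding \eqref{eq:main} at $\lambda=0$ gives $\Var(F)\le\sigma^2(m)$.

For the converse we first check that the field $z\mapsto w(t,|z|)z/|z|$ satisfies \eqref{eq:mod} away from the origin. On a compact interval, $w(t,\cdot)$ is a uniform limit of combinations with nonnegative coefficients of the functions $-1$, $\pm r$ and $(r-r_0)_+$. The inequality is clear for $-1$ and $\pm r$. For $(r-r_0)_+$ the field is $z-\Pi z$, where $\Pi$ is the projection on the centered ball of radius $r_0$, and the inequality follows from $|\Pi z'-\Pi z|\le\min(|z'-z|,2r_0)$. Hence $w$ is a modulus for every spatial mollification of
\[
\scrU_\kappa(t,z)=\scrW(t,|z|)+\tfrac12\kappa^2(z_2^2+\dots+z_d^2).
\]
Take $x=y=0$ and $F=\int X^1_t\,m(dt)$, and remove the mollification by dominated convergence. The bridge of $\scrU_\kappa$ has density proportional to $\exp(-\int\scrW(t,|X_t|)dt)$ with respect to the product of one Brownian bridge and $d-1$ Ornstein--Uhlenbeck bridges of rate $\kappa$. As $\kappa\to\infty$, the latter tend to zero uniformly, in probability. Their covariance is dominated by that of the Brownian bridge, which gives uniform integrability as in the previous proof. Thus $\Var(F)\to\sigma^2(m)$.\qed

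\subsection*{Proof of Corollary \ref{cor:long}}
Consider the reference bridge on $[-\ell T,(\ell+1)T]$, with $\ell$ an integer, and discretize time. Griffiths' second inequality for even ferromagnets (see \cite{Si}) gives $\Cov(z_iz_j,z_k^2)\ge0$. So adding a positive multiple of $z_k^2$ to the energy lowers $\langle z_iz_j\rangle_0$, and pinning $z_k$ at $0$ does the same. Pin the times $0$ and $T$ and refine the discretization. We find that $\bbE_\bbQ[Z_sZ_t]$ is at most the corresponding expectation for the longer bridge.

Let $H$ be the Schr\"odinger operator of the statement and $E_0$ its lowest eigenvalue. As $v\to\infty$, the kernel $e^{-v(H-E_0)}(0,\cdot)$ converges to $\varphi(0)\varphi$ in the form norm. This norm controls $\|(1+|z|)\,\cdot\,\|_{L^2}$, because $\scrW$ grows at least quadratically. So, as $\ell\to\infty$, the expectation for the longer bridge tends to $(z\varphi,e^{-|t-s|(H-E_0)}z\varphi)_{L^2}$. As $z\varphi\perp\varphi$, this is at most $\sigma_*^2e^{-\lambda_*|t-s|}$. In particular $\sigma^2(dt/T)\le2\sigma_*^2/(\lambda_*T)$.

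If $w=\alpha^2r-b$, then up to a constant $\scrW=\frac{\alpha^2}2(|z|-z_0)^2\le\frac{\alpha^2}2(z-z_0)^2$, where $z_0=b/\alpha^2$. Comparison with the harmonic oscillator gives $\frac{\alpha^2}2\int(|z|-z_0)^2\varphi^2\le E_0\le\frac\alpha2$, whence $|\sigma_*-z_0|\le\alpha^{-1/2}$.\qed

\subsection*{Proof of Theorem \ref{thm:spin}}

\subsubsection*{Preliminaries}
A subset $K$ of an ordered set is \emph{order-convex} if $x\le z\le y$ and $x,y\in K$ imply $z\in K$. It is an \emph{upset} if $x\le y$ and $x\in K$ imply $y\in K$. Upsets and their complements are order-convex, and so are intersections of order-convex sets.

Fix $L>0$. A pair $(p,q)$ of probability measures on $\eta\Z^n$, supported in $[0,L]^n$, is \emph{ordered} if $p(U)\le q(U)$ for all upsets $U$. By Strassen's theorem \cite{St}, this means that there is a \emph{monotone coupling}, that is, a coupling of $p$ and $q$ carried by $\{x\le y\}$. We write
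\[
x^k=x+\eta e_k,\qquad\rho=\frac{y-x}2,\qquad\br=\frac{\bbE_q[y]-\bbE_p[x]}2\in[0,L]^n .
\]
An upset $U$ is \emph{tight} if $0<p(U)=q(U)<1$. Under a monotone coupling we then have $x\in U$ if and only if $y\in U$. Conditioning both measures on $U$, or both on its complement, therefore writes $(p,q)$ as a convex combination of two ordered pairs with smaller supports. We call this \emph{splitting}. If there is no tight upset, every small perturbation of $(p,q)$ with the same supports is still ordered.

\begin{mydef}
Let $S$ be a reference energy, $h\in[0,\infty)^n$ and $0<\eta\le\eps\le1$. An ordered pair $(p,q)$ is \emph{$\eps$-admissible} for $(S,h)$ if, for every $k$, the inequality
\begin{equation}\label{eq:adm}
p(x^k)\,q(y)\ge\exp\big(2\eta[\partial_kS(\rho)-h_k]-\eps'\big)\,p(x)\,q(y^k)
\end{equation}
holds with $\eps'=\eps\eta$ whenever $x\le y$, and with $\eps'=\eps$ whenever the four masses in it are positive.
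\end{mydef}

Let $(p,q)$ be admissible, and let $x\le y$ with $p(x)q(y)>0$. If $x_k<y_k$, then \eqref{eq:adm} at $(x,y-\eta e_k)$ gives $p(x^k)>0$ and $q(y-\eta e_k)>0$. By iteration, $p$ and $q$ are positive at all lattice points between $x$ and $y$. In view of the monotone coupling, $p$ and $q$ have a common order-convex support $K$. Splitting preserves admissibility, since an order-convex set which contains $x$ and $y^k$, with $x\le y$, also contains $x^k$ and $y$.

The main step of the proof is the following statement.

\begin{proposition}\label{prop:core}
Fix $S$, $L$ and $h\ge0$. As $\eps\to0$, uniformly over $\eta\le\eps$ and over all pairs which are $\eps$-admissible for $(S,h)$,
\[
\br_j\le a_j(h)+o(1)\qquad(1\le j\le n).
\]
\end{proposition}

\begin{remark}\label{rem:unif}
Put $S_s=S+sz_i^2/2$ for $s\geq0$. A pair which is $\eps$-admissible for $(S_{s'},h')$ is $(\eps+L|s-s'|+2|h-h'|)$-admissible for $(S_s,h)$, provided this number is at most $1$. By continuity of $a_j$ and compactness, if the bound on $\br_j$ holds at each point of a compact set of parameters $(s,h)$, then it holds uniformly on that set.
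\end{remark}

\subsubsection*{Two properties of admissible pairs}
The first is an integration by parts, in which the order gives the boundary terms the right sign.

\begin{lemma}\label{lem:mf}
Let $\pi$ be a monotone coupling of a pair which is $\eps$-admissible for $(S,h)$. For small $\eps$,
\[
\bbE_\pi[\partial_iS(\rho)]\le h_i+c\,\eps .
\]
The constant $c$ and the threshold for $\eps$ depend only on an upper bound for $h_i+\sup_{[-L,L]^n}|\partial_iS|$.
\end{lemma}

\begin{proof}
Let $K^-=\{x\in K:x^i\in K\}$ and $K^+=K^-+\eta e_i$. On $K$ define $\ell_p(x)=p(x^i)/p(x)$ and $\ell_q(y)=q(y^i)/q(y)$. Since $K$ is order-convex, $K^+$ is an upset of $K$. Hence
\begin{equation}\label{eq:ibp}
\bbE_\pi[\ell_p(x)-\ell_q(y)]=p(K^+)-q(K^+)\le0 .
\end{equation}
For $x\le y$ in $K$ put $\Xi=2[\partial_iS(\rho)-h_i]-\eps$. This quantity is bounded. It is nonpositive when $\rho_i=0$, because $W_i'(0)=0$, $J\ge0$ and $h_i\ge0$. If $K^-$ is empty, then $\rho_i=0$ almost surely and we are done.

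Otherwise let $\ell_*=\min_{K^-}\ell_p>0$. The second case of \eqref{eq:adm} gives $\ell_q\le e^{c\eps}\ell_*$ on $K$. We claim that, for $x\le y$ in $K$ and with a larger $c$,
\begin{equation}\label{eq:pt}
\ell_p(x)-\ell_q(y)\ge\ell_*\eta\,(\Xi-c\eps).
\end{equation}
If $y\in K^-$, then $x\in K^-$ and $\ell_p(x)\ge e^{\eta\Xi}\ell_q(y)$. The left-hand side of \eqref{eq:pt} is then at least $\ell_*(1-e^{-\eta\Xi})$ when $\Xi\ge0$, and at least $e^{c\eps}\ell_*\eta\,\Xi$ when $\Xi<0$. If $y\notin K^-$ and $\rho_i>0$, then $x\in K^-$ and the left-hand side is at least $\ell_*$. If $y\notin K^-$ and $\rho_i=0$, it is nonnegative while $\Xi\le0$. This proves \eqref{eq:pt}, and the lemma follows from \eqref{eq:ibp}.
\end{proof}

The second property allows us to remove a spin. Let $S^{(i)}$ be the reference energy on $\R^{n-1}$ obtained by setting $z_i=0$ in $S$, and let $h^{(i)}(r)=(h_k+J_{ik}r)_{k\ne i}$.

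\begin{lemma}\label{lem:pin}
Let $n\geq2$ and let $(p,q)$ be $\eps$-admissible for $(S,h)$. Then $(p,q)$ is a convex combination of ordered pairs $(p',q')$ with the following property. The $i$-th coordinate is a constant $v_0$ under $p'$ and a constant $v_1\ge v_0$ under $q'$, and the pair obtained by deleting this coordinate is $\eps$-admissible for $\big(S^{(i)},h^{(i)}(\frac{v_1-v_0}2)\big)$.
\end{lemma}

\begin{proof}
Consider the ordered pairs of the form
\[
p'(x)=\mathbf 1_{K'}(x)f_0(x_i)p(x),\qquad q'(y)=\mathbf 1_{K'}(y)f_1(y_i)q(y),
\]
with $K'\subset K$ order-convex and $f_0,f_1\ge0$. We show that each of them is a convex combination of pairs of the same form in which the $i$-th coordinate is constant under each measure. We use induction on the sum of the sizes of the two supports.

If there is a tight upset, we split. Suppose that there is none and that $p'$, say, charges two values of $x_i$. Vary $f_0$ at these two values, keeping the total mass fixed. The ordered pairs so obtained form a closed segment with $(p',q')$ in its interior. Each endpoint has a smaller support or a tight upset, for otherwise the segment could be prolonged. So the induction hypothesis applies to the endpoints, after splitting if necessary.

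For the final pairs, \eqref{eq:adm} is inherited for $k\ne i$, because $K'$ is order-convex and the factors $f_0,f_1$ cancel. It remains to note that $\partial_kS(\rho)=\partial_kS^{(i)}((\rho_l)_{l\neq i})-J_{ik}\rho_i$.
\end{proof}

\subsubsection*{A maximum principle for ordered pairs}
\begin{proof}[Proof of Proposition \ref{prop:core}]
We use induction on $n$ and, for fixed $n$, on the number of positive coordinates of $h$. The induction hypothesis covers all reference energies.

\smallskip\noindent\underline{Base step: $h=0$.}
Let $f=\log(q/p)$ on $K$. Taking $x=y$ in \eqref{eq:adm} gives $f(x^k)-f(x)\le\eps\eta$ whenever $x,x^k\in K$. By order-convexity, $f(y)-f(x)\le nL\eps$ for $x\le y$ in $K$. Integrating against a monotone coupling, we see that the relative entropies satisfy $\mathcal H(q|p)+\mathcal H(p|q)\le nL\eps$. Pinsker's inequality gives $\br\to0=a(0)$.

\smallskip\noindent\underline{Inductive step: setting.}
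Fix $i$ with $h_i>0$. We keep the other coordinates of $h$ fixed, let the $i$-th one be a variable $u\ge0$, and replace $S$ by $S_s=S+sz_i^2/2$. We write $a_j(s,u)$ for the mean of $z_j$ in this reference system, and $C_j(s,u)$ for the covariance of $z_i$ and $z_j$. For $j\ne i$, let $g_j(r)$ be the mean of $z_j$ for the energy $S^{(i)}$ and the field $h^{(i)}(r)$. Put
\[
\psi(r)=W_i'(r)-\sum_{j\ne i}J_{ij}g_j(r),\qquad\Lambda=1+\sup|W_i''| .
\]
The properties of these functions that we need are collected in Lemma \ref{lem:ref}.

Given $\tau>0$ and $\eta\le\eps$, a \emph{state} is a quadruple $(p,q,s,u)$ with $0\le s\le\tau$ and $u\ge0$, such that $(p,q)$ is $\eps$-admissible for the parameters $(s,u)$. For fixed $\tau,\eps,\eta$, the states with $u$ below a given bound form a compact set. Only states with $u$ bounded in terms of $\tau$ will matter. We write $o_\tau$ for errors which vanish as $\tau\to\infty$, and $o_\eps$ for errors which vanish as $\eps\to0$ with $\tau$ fixed. Both are uniform in $\eta$ and in the state, and $o_\tau$ is uniform in $\eps$. We always choose $\tau$ large first, and then $\eps$ small. For a state, let
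\[
c_j=\tfrac12\big(\Cov_p(x_i,x_j)+\Cov_q(y_i,y_j)\big).
\]

Under any coupling of $p$ and $q$, the variable $\rho_i$ has mean $\br_i$ and variance at most $c_i$. The same is true of $r=(v_1-v_0)/2$ under the weights of the convex combination in Lemma \ref{lem:pin}. That lemma, the induction hypothesis for $n-1$ spins and Remark \ref{rem:unif} give $\br_j\le\bbE[g_j(r)]+o_\eps$ for $j\ne i$. The functions $g_j$ and $W_i'$ are uniformly continuous on $[0,L]$ and do not depend on $\tau$. Using also Lemma \ref{lem:mf} for $S_\tau$, we conclude that \emph{states with $s=\tau$ and $c_i=o_\tau$ satisfy}
\begin{align}
\br_j&\le g_j(\br_i)+o_\tau+o_\eps\qquad(j\ne i),\label{eq:t1}\\
\tau\br_i+\psi(\br_i)&\le u+o_\tau+o_\eps .\label{eq:t2}
\end{align}

\smallskip\noindent\underline{Perturbation of a state.}
Take a state with $u>0$ and with no tight upset. Let $\bar x=\bbE_p[x_i]$ and $\bar y=\bbE_q[y_i]$. For small $\xi\in\R$ and small $\theta\in[0,\tau-s]$, set
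\begin{gather*}
p'\propto p\,e^{-\xi(x_i-\bar x)-\theta(x_i-\bar x)^2/2},\qquad
q'\propto q\,e^{\xi(y_i-\bar y)-\theta(y_i-\bar y)^2/2},\\
s'=s+\theta,\qquad u'=u+\xi+\theta\br_i .
\end{gather*}
The new pair is ordered. The ratio $p(x^k)q(y)/\big(p(x)q(y^k)\big)$ is unchanged for $k\ne i$, and for $k=i$ it is multiplied by exactly $\exp(2\eta[\theta\rho_i-\xi-\theta\br_i])$. So $(p',q',s',u')$ is a state.

For $\kappa\ge0$ define
\[
D_j=\br_j-a_j(s,\tilde u),\qquad\tilde u=u+\kappa(2-s/\tau),
\]
and evaluate $C_j$ at $(s,\tilde u)$. With $\theta=0$,
\begin{equation}\label{eq:first}
\frac{d}{d\xi}\Big|_{\xi=0}D_j=c_j-C_j .
\end{equation}
If $s<\tau$ we may take $\theta=\xi^2$. Since $e^{\xi v-\xi^2v^2/2}=1+\xi v+O(\xi^3)$, the new value of $\br_j$ is then $\br_j+\xi c_j+O(\xi^3)$. By Taylor's formula and Lemma \ref{lem:ref}(b), the change of $D_j$, averaged over the two values $\pm\xi$, is
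\begin{equation}\label{eq:second}
\xi^2\,C_j\Big(\frac\kappa\tau-D_i\Big)+O(\xi^3).
\end{equation}
We shall maximize functions of the state which are affine in $\br$ for fixed $(s,u)$. If a maximizer splits, both parts are maximizers. Hence a maximizer of smallest support has no tight upset, and we always choose such a maximizer.

\smallskip\noindent\underline{The bound for $j=i$.}
Fix $\kappa_0>0$. Let $\kappa$ be the least number in $[\kappa_0,\infty)$ such that $D_i\le0$ for all states. It exists because $\br_i\le L$ and $a_i(s,\tilde u)\ge\tilde u/(s+\Lambda)$. Suppose that $\kappa>\kappa_0$. By compactness, $D_i$ attains its maximum $0$ at some state, and there $\tilde u\le L(\tau+\Lambda)$. There are three cases.
\begin{itemize}
\item $u=0$. The field has one positive coordinate fewer, so the induction hypothesis gives $\br_i\le a_i(s,0)+o_\eps$. Then $D_i\le o_\eps-\kappa_0/(\tau+\Lambda)<0$, a contradiction.
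\item $u>0$ and $s<\tau$. Since $D_i=0$ and $C_i>0$, the quantity \eqref{eq:second} is positive for $j=i$ and small $\xi\ne0$. This contradicts maximality.
\item $u>0$ and $s=\tau$. By \eqref{eq:first} and Lemma \ref{lem:ref}(c), $c_i=C_i=o_\tau$, so \eqref{eq:t2} holds. On the other hand $\br_i=a_i(\tau,u+\kappa)$, and Lemma \ref{lem:ref}(c) gives $\tau\br_i+\psi(\br_i)=u+\kappa+o_\tau$. Thus $\kappa\le o_\tau+o_\eps<\kappa_0$, a contradiction.
\end{itemize}
So $\kappa=\kappa_0$ for $\tau$ large and $\eps$ small. At $s=0$ this reads $\br_i\le a_i(0,u+2\kappa_0)$. As $\kappa_0$ is arbitrary, the bound for $j=i$ holds for every $u\geq0$. The same proof applies with $S_s$ in place of $S$.

\smallskip\noindent\underline{The bound for $j\ne i$.}
From now on $\kappa=0$. By the previous step and Remark \ref{rem:unif}, $D_i\le o_\eps$ on states with bounded $u$. Fix $\zeta>0$ and let
\[
\Phi=D_j+\zeta(s+\Lambda)D_i+\zeta s/\tau .
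\]
We claim that $\Phi\le2\zeta$ for all states. Since $a_j\ge0$ and $(s+\Lambda)a_i\ge u$, the inequality $\Phi>2\zeta$ forces $u\le L(\tau+\Lambda)+L/\zeta$. So if the claim fails, $\Phi$ has a maximum larger than $2\zeta$, attained in this range of $u$.
\begin{itemize}
\item $u=0$. By induction $D_j\le o_\eps$, so $\Phi\le\zeta+o_\eps$, a contradiction.
\item $u>0$ and $s<\tau$. By \eqref{eq:second}, the averaged change of $\Phi$ is
\[
\xi^2\Big(\frac\zeta\tau-\big[C_j+\zeta\big((s+\Lambda)C_i-1\big)\big]D_i\Big)+O(\xi^3).
\]
The square bracket is nonnegative by Lemma \ref{lem:ref}(a), and it is bounded for fixed $\tau$. As $D_i\le o_\eps$, the change is positive, which contradicts maximality.
\item $u>0$ and $s=\tau$. By \eqref{eq:first}, $c_j-C_j+\zeta(\tau+\Lambda)(c_i-C_i)=0$. Since $|c_j|\le L^2$ and $C_i,C_j=o_\tau$, we get $c_i=o_\tau$. Now \eqref{eq:t1}, the bound $\br_i\le a_i+o_\eps$, the monotonicity of $g_j$ and Lemma \ref{lem:ref}(c) give $D_j\le o_\tau+o_\eps$. So $\Phi\le\zeta+o_\tau+o_\eps$, a contradiction.
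\end{itemize}
This proves the claim. At $s=0$ and $u=h_i$, using $\br_i\ge0$, it gives $\br_j\le a_j(h)+\zeta(2+\Lambda a_i(h))$ for small $\eps$. Since $\zeta$ is arbitrary, the induction is complete.
\end{proof}

\subsubsection*{An interpolation}
In this paragraph and the next, $d=1$, the box $\Omega$ is contained in $[0,L]^n$, and $V$ dominates $S$. We write
\[
\Gamma_k=2N\,a_k(m/2N).
\]
Let $0\le b_0<b_1\le1$. An ordered pair $(p,q)$ on $\eta\Z^n$ is \emph{of type $(b_0,b_1)$} if $p$ and $q$ have a common order-convex support $K\subset\Omega$ on which
\[
p(x)\,e^{V(x)-b_0m\cdot x}\ \text{ is nondecreasing and }\ q(x)\,e^{V(x)-b_1m\cdot x}\ \text{ is nonincreasing.}
\]

\begin{lemma}\label{lem:type}
As $\eta\to0$, uniformly over the pairs of type $(0,1)$, we have $2\br_k\le\Gamma_k+o(1)$.
\end{lemma}

\begin{proof}
For a pair of type $(b_0,b_1)$ and $x,x^k,y,y^k\in K$,
\[
\log\frac{p(x^k)q(y)}{p(x)q(y^k)}\ge\int_0^\eta\big[\partial_kV(y+ve_k)-\partial_kV(x+ve_k)\big]dv-\eta(b_1-b_0)m_k .
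\]
The integral is always $O(\eta)$. By \eqref{eq:dom}, it is at least $2\eta\,\partial_kS(\rho)$ if $x\le y$. So the pair is $O(\eta)$-admissible for $(S,(b_1-b_0)m/2)$. By Proposition \ref{prop:core}, pairs with $b_1-b_0=1/N$ satisfy $2\br_k\le\Gamma_k/N+o(1)$.

Differences of means add up. It is therefore enough to show the following: if $(p,q)$ has type $(b_0,b_1)$ and $b_0<b<b_1$, there is a measure $p^*$ such that $(p,p^*)$ is a convex combination of pairs of type $(b_0,b)$, and $(p^*,q)$ is a convex combination of pairs of type $(b,b_1)$.

Let $p^*$ minimize the entropy relative to $e^{-V+b\,m\cdot x}$ among the probability measures on $K$ such that $p(U)\le p^*(U)\le q(U)$ for all upsets $U$. This polytope contains $p$, which is positive on $K$, so $p^*$ is positive on $K$. The Lagrange conditions read
\[
\log\big(p^*e^{V-b\,m\cdot x}\big)=\text{const}+\sum_{U\in\mathcal A}\lambda_U\mathbf 1_U-\sum_{U\in\mathcal B}\lambda'_U\mathbf 1_U\quad\text{on }K,\qquad\lambda_U,\lambda'_U\ge0,
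\]
where $\mathcal A$ and $\mathcal B$ are the families of tight upsets of $(p,p^*)$ and of $(p^*,q)$. Split $(p,p^*)$ along all the sets of $\mathcal A$. On each piece the first sum is constant, so the left-hand side is nonincreasing and the piece has type $(b_0,b)$. In the same way, splitting $(p^*,q)$ along $\mathcal B$ gives pieces of type $(b,b_1)$.
\end{proof}

\subsubsection*{Scalar spins}
Let $\nu=\mu_F$. We first transfer Lemma \ref{lem:type} to the continuum.

\begin{lemma}\label{lem:cont}
Let $D\subset\Omega$ be order-convex in $\R^n$. Let $\pi'$ be a positive measure on $\{(x,y)\in D^2:x\le y\}$ whose marginals are at most $\mu$ and $\nu$, and let $|\pi'|$ be its mass. Then
\[
\int_Dx_k\,d(\nu-\mu)\le\Gamma_k\,\mu(D)+L\Delta,\qquad\Delta=\mu(D)+\nu(D)-2|\pi'| .
\]
\end{lemma}

\begin{proof}
Consider the cells $x+[0,\eta)^n$, $x\in\eta\Z^n$. In a row of cells in the direction $(1,\dots,1)$, a cell lying strictly between two cells which meet $D$ is contained in $D$. So only $O(\eta^{1-n})$ cells meet $D$ without being contained in it. In particular $D$ is Jordan measurable.

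Let $p$ and $q$ be $\eta^n$ times the densities of $\mu$ and $\nu$, restricted to $D\cap\eta\Z^n$. They are within $o(1)$, in total variation, of the images of $\mu|_D$ and $\nu|_D$ under rounding down. Rounding preserves the order. Hence, uniformly over upsets $U$,
\[
(p-q)(U)+(q-p)(U^c)\le\big(\mu(D)-|\pi'|\big)+\big(\nu(D)-|\pi'|\big)+o(1)=\Delta+o(1).
\]
Lemma \ref{lem:part} partitions $D\cap\eta\Z^n$ into order-convex sets $K_l$, on which the normalized restrictions of $p$ and $q$ are ordered, with $\sum_l|p(K_l)-q(K_l)|\le\Delta+o(1)$. These pairs have type $(0,1)$, since $F-m\cdot x$ is nonincreasing. By Lemma \ref{lem:type},
\[
\sum_xx_k\,(q-p)(x)\le\sum_l\Big[p(K_l)\big(\Gamma_k+o(1)\big)+L\,|p(K_l)-q(K_l)|\Big].
\]
Let $\eta\to0$.
\end{proof}

We now prove Theorem \ref{thm:spin} for $d=1$. By continuity we may assume that all $m'_k$ are positive. Let $\pi$ be an optimal coupling of $\mu$ and $\nu$ for the norm $\|x\|=\sum_km'_k|x_k|$. Since $\bbE_\nu G-\bbE_\mu G\le\bbE_\pi\|y-x\|$, it suffices to show that
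\begin{equation}\label{eq:goal}
\bbE_\pi|y_k-x_k|\le\Gamma_k\qquad(1\le k\le n).
\end{equation}

By Kantorovich duality there is a function $\phi$ on $\R^n$, $1$-Lipschitz for $\|\cdot\|$, such that $\pi$-almost surely
\begin{equation}\label{eq:ray}
\phi(y)-\phi(x)=\|y-x\| .
\end{equation}
By Rademacher's theorem, $\phi$ is differentiable outside a Lebesgue null set $\mathcal N$. Suppose that $x,y\notin\mathcal N$ satisfy \eqref{eq:ray}. The function $v\mapsto\phi(y+v)-\phi(x+v)$ is maximal at $0$, and $z\mapsto\phi(z)+\|y-z\|$ is minimal at $x$. Therefore
\begin{equation}\label{eq:grad}
\nabla\phi(x)=\nabla\phi(y),\qquad\partial_k\phi(x)=m'_k\operatorname{sign}(y_k-x_k)\ \text{ if }y_k\ne x_k .
\end{equation}
Partition $\Omega\setminus\mathcal N$ into $2^n$ classes according to the signs of the $\partial_k\phi$, counting $0$ as positive. By \eqref{eq:grad}, $x$ and $y$ lie $\pi$-almost surely in the same class.

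Fix a class $M$. The hypotheses are invariant under reflections of the coordinates, so we may assume that all its signs are positive. The function $\Psi(x)=m'\cdot x-\phi(x)$ is nondecreasing on $\R^n$. On $M^2$ we have, $\pi$-almost surely, $x\le y$ and $\Psi(x)=\Psi(y)$.

Let $E\subset M$ be compact and $\delta>0$. For $l\in\Z$ put
\[
E_l=E\cap\{l\delta\le\Psi<(l+1)\delta\},\qquad D_l=\{z:x\le z\le y\text{ for some }x,y\in E_l\}.
\]
The sets $D_l\subset\Omega$ are order-convex, and only finitely many are nonempty. They are disjoint because $\Psi$ is monotone. Apply Lemma \ref{lem:cont} to $D_l$ and the restriction of $\pi$ to $E_l^2$, and sum over $l$. With $D^\delta=\bigcup_lD_l$, we obtain
\begin{equation}\label{eq:sum}
\int_{D^\delta}x_k\,d(\nu-\mu)\le\Gamma_k\,\mu(D^\delta)+L\big(\mu(D^\delta)+\nu(D^\delta)-2\pi(E^2)\big).
\end{equation}
We have $E\subset D^\delta\subset\hat E^\delta$, where
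\[
\hat E^\delta=\{z:x\le z\le y\text{ for some }x,y\in E\text{ with }\Psi(y)-\Psi(x)\le\delta\}.
\]
By compactness, $\hat E^\delta$ decreases to $\hat E^0$ as $\delta\downarrow0$. If $z\in\hat E^0$, there is $x\in E$ with $x\le z$ and $\Psi(x)=\Psi(z)$, so that $(x,z)$ satisfies \eqref{eq:ray}. By \eqref{eq:grad}, $z\in M\cup\mathcal N$.

Thus, if we let $\delta\to0$ and then let $E$ exhaust $M$ in measure, the Lebesgue measure of the symmetric difference of $D^\delta$ and $M$ tends to $0$. Also $\pi(E^2)\to\pi(M^2)=\mu(M)=\nu(M)$. In the limit \eqref{eq:sum} becomes
\[
\int_{M^2}|y_k-x_k|\,d\pi=\int_Mx_k\,d(\nu-\mu)\le\Gamma_k\,\mu(M).
\]
Summing over the classes gives \eqref{eq:goal}.

\subsubsection*{Vector spins}
Let $d\ge2$ and let $\Gamma$ be the right-hand side of \eqref{eq:spin}. Suppose that the left-hand side is some $\Gamma'>\Gamma$. Add a constant to $F$ so that $\bbE_\mu e^F=1$, and put
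\[
f_1=(e^F-1)e^{-V},\qquad f_2=\big((e^F-1)G-\Gamma'\big)e^{-V}.
\]
Both functions have integral zero over $\Omega$. Apply Lemma \ref{lem:needle} to one spin at a time, after integrating out the others. This gives log-concave probability measures $\gamma_k$, carried by segments in $\Omega_k$, such that $\gamma=\gamma_1\otimes\dots\otimes\gamma_n$ satisfies $\int f_1d\gamma=0$ and $\int f_2d\gamma\ge0$. For $\mu'\propto e^{-V}\gamma$ this implies
\[
\bbE_{\mu'_F}G-\bbE_{\mu'}G\ge\Gamma'>\Gamma .
\]
The left-hand side is weakly continuous in $\gamma$. So it remains larger than $\Gamma$ when each $\gamma_k$ is replaced by a nearby measure with a smooth positive log-concave density on a nondegenerate segment in $\Omega_k$.

Parametrize the segments by arc length. The potential of $\mu'$ is the restriction of $V$ plus a sum of convex functions of one coordinate, and hence it dominates $S$. The restrictions of $F$ and $G$ are $m$-Lipschitz and $m'$-Lipschitz. This contradicts the case $d=1$, and Theorem \ref{thm:spin} is proved.\qed

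\appendix
\section{}
We first prove the facts about the reference system which were used in Proposition \ref{prop:core}. We then give, for completeness, the proofs of a classical partition lemma and of the form of the localization lemma of \cite{LS,KLS} that we need.

\subsubsection*{The reference system}
\begin{lemma}\label{lem:ref}
With the notation of the proof of Proposition \ref{prop:core}, the following hold for $s,u\ge0$.
\begin{enumerate}[(a)]
\item $a_j\ge0$, $\partial_ua_j=C_j\ge0$ and $C_i\ge1/(s+\Lambda)$. The functions $g_j$ are continuous and nondecreasing.
\item $\partial_sa_j+a_i\,\partial_ua_j+\frac12\partial_u^2a_j=0$.
\item Let $s=\tau\to\infty$. Uniformly for $u/\tau$ in a bounded set, $a_i$ is bounded and
\[
C_j\to0\ \text{ for all }j,\qquad a_j-g_j(a_i)\to0\ \text{ for }j\ne i,\qquad\tau a_i+\psi(a_i)-u\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $J\ge0$, the FKG inequality \cite{FKG} says that the coordinates have nonnegative covariances in every field. So the means are nondecreasing functions of the field, and they vanish at zero field by symmetry. This applies also to $S^{(i)}$. Let $Y=\partial_iS+sz_i-u$. Integration by parts gives $\langle Y\rangle=0$, $\Cov(z_i,Y)=1$ and $\langle Y^2\rangle=s+\langle W_i''\rangle\le s+\Lambda$. The bound on $C_i$ follows from the Cauchy--Schwarz inequality.

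(b) The partition function $\mathcal Z(s,u)$ and the product $a_j\mathcal Z$ both solve $\partial_sf+\frac12\partial_u^2f=0$, and $\partial_u\log\mathcal Z=a_i$.

(c) With $r=u/\tau$, the density is proportional to $\exp(-S(z)+\sum_{k\ne i}h_kz_k-\tau(z_i-r)^2/2)$. Substitute $z_i=r+v/\sqrt\tau$ and use $S\ge c|z|^2-c'$. By dominated convergence, the mean of any continuous function of polynomial growth converges to its conditional mean given $z_i=r$, uniformly for bounded $r$. Thus $a_i-r$, $a_j-g_j(r)$, $C_j$ and $\langle\partial_iS\rangle-\psi(r)$ all tend to zero. Finally, $\langle Y\rangle=0$ reads $\tau a_i+\langle\partial_iS\rangle=u$.
\end{proof}

\subsubsection*{Restoring the order}
\begin{lemma}\label{lem:part}
Let $p,q$ be measures with full support on a finite ordered set $K$. There is a partition of $K$ into order-convex sets $K_l$ such that each pair $(p(\cdot|K_l),q(\cdot|K_l))$ is ordered and, for some upset $U$,
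\[
\sum_l|p(K_l)-q(K_l)|=(p-q)(U)+(q-p)(K\setminus U).
\]
\end{lemma}

\begin{proof}
Let $K_l$ maximize the ratio $p(\cdot)/q(\cdot)$ among the nonempty upsets of $K\setminus(K_1\cup\dots\cup K_{l-1})$. Each union $K_1\cup\dots\cup K_l$ is an upset of $K$, so $K_l$ is order-convex. The upsets of $K_l$ compete in the $l$-th maximization, which shows that the conditioned pair is ordered. So does $K_l\cup K_{l+1}$, which shows that the ratios $p(K_l)/q(K_l)$ are nonincreasing. Take for $U$ the union of the $K_l$ whose ratio exceeds $1$.
\end{proof}

\subsubsection*{Localization}
\begin{lemma}\label{lem:needle}
Let $f_1,f_2$ be continuous on a convex body of $\R^d$, $d\ge2$, with $\int f_1dx=0$ and $\int f_2dx\ge0$. Then there is a log-concave probability measure $\gamma$, carried by a possibly degenerate segment in the body, with $\int f_1d\gamma=0$ and $\int f_2d\gamma\ge0$.
\end{lemma}

\begin{proof}
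Enumerate the rational affine subspaces of codimension two. At step $l$, rotate a hyperplane around the $l$-th subspace until $f_1$ has integral zero on both sides of it within the current body. Keep a side of positive volume on which the integral of $f_2$ is nonnegative.

The intersection of these bodies has dimension at most one. Otherwise it would contain a two-dimensional disc, and some subspace of the list would meet the relative interior of the disc transversally. Every hyperplane through that subspace has points of the disc strictly on both sides, which is impossible. Let $\gamma$ be a weak limit point of the uniform measures on the bodies. It is log-concave, because weak limits of log-concave measures are log-concave \cite{Bo}.
\end{proof}

\end{document}
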